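\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}

\title{Beyond Any Finite Number of Poles in the Hubbard Self-Energy:
Sum Rules to All Orders and Exponential Tails at Every Nonzero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-pole self-energy, $\Sigma(\vec k,\omega)$, reproduces four spectral
sum rules of the Hubbard model. We study the whole hierarchy of sum rules
in dimension $d\ge2$, for any nonzero $t$ and $U$, any chemical potential,
any momentum and any temperature $T>0$. We prove that the hierarchy never
closes: the $n$-pole self-energy that obeys $2n+2$ sum rules misses the
next one by $n^{2n}e^{O(n)}$, the largest order that locality permits.
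The weight of the spectral function at $|\omega|>E$, and that of
${\rm Im}\,\Sigma$, is bounded from below as well as from above by
exponentials in $E$. This establishes the operator growth hypothesis, in
its moment form, for the electron of the Hubbard model at every nonzero
temperature. The associated thermal growth rate is of exact order $T$ as
$T\to0$. Earlier lower bounds of this kind concerned spin models at
infinite temperature.
\\
PACS numbers: 71.10.Fd, 71.27.+a, 05.30.Fk
\end{abstract}
\maketitle

Spectral sum rules are among the few exact tools for the Hubbard
model~\cite{Hubbard} that hold at any coupling~\cite{HarrisLange}.
Nolting~\cite{Nolting} used four of them to fix a Green function with two
poles. Rodr\'{\i}guez-N\'u\~nez and Argollo de Menezes~\cite{RM} showed
that this amounts to a self-energy with one pole, and they also tried two
poles with the same four sum rules~\cite{RM2}. The low-order sum rules have
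been widely applied~\cite{Potthoff,FT}, and higher moments, computed as
series in the hopping, are now used to build real-frequency
spectra~\cite{SPF}. The behavior at large order is the subject of the
operator growth hypothesis of Parker {\it et al.}~\cite{Parker}. For generic
systems in $d\ge2$ it predicts that the moment of order $2n$ is
$n^{2n}e^{O(n)}$ and that the spectrum has an exponential tail. The upper
bounds follow from locality~\cite{Abanin,Parker}. Matching lower bounds go
back to a spin model devised by Bouch~\cite{Bouch}. His lattice trees were
applied to the quantum Ising model by Cao~\cite{Cao} and to XY and XYZ
models by Shiraishi and Tasaki~\cite{ST}. These moment bounds refer to
$T=\infty$. To our knowledge no such bound has been proved for the Hubbard
model, and at finite $T$ the hypothesis has remained a
conjecture~\cite{SG}.

Here we prove the lower bounds for the Hubbard model at every $T>0$, at
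every order and at each momentum. The proof has two main steps. We first
find a term in the $n$th equation of motion whose coefficient is
factorially large and free of cancellations. We then show that a thermal
average cannot hide such a term, however low the temperature. No expansion
in $U$, $t$ or $1/T$ is made, and no decay of thermal correlations is
assumed.

We work with the Hamiltonian
\begin{equation}\label{Ham}
H=-t\sum_{\langle xy\rangle,\sigma}
\big(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}\big)
+U\sum_x n_{x\uparrow}n_{x\downarrow}-\mu\sum_{x,\sigma}n_{x\sigma}
\end{equation}
on a periodic hypercubic lattice of even side $\ell$, with $N_s=\ell^d$
sites and $d\ge2$. The lattice distance of $x$ from the origin is $|x|$.
Brackets denote the Gibbs average at $\beta=1/T\in[0,\infty)$, and $\rho$
is the density per spin. We assume $t\ne0$ and $U\ne0$, and define
\begin{equation}
J=2d|t|+|U|/2+|\mu-U/2|,\qquad g=\min(|t|,|U|/2).
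\end{equation}
Note that $J\ge5g$. Half-filling corresponds to $\mu=U/2$.

Write $c_x=c_{x\uparrow}$,
$c_{\vec k}=N_s^{-1/2}\sum_xe^{-i\vec k\cdot x}c_x$, $\cL O=[O,H]$ and
$O(\tau)=e^{i\tau H}Oe^{-i\tau H}$. The symbol $c_0$ always refers to the
site $x=0$. The Green function and the self-energy are given by
\begin{equation}\label{G}
G(\vec k,z)=\av{\{(z-\cL)^{-1}c_{\vec k},c^\dagger_{\vec k}\}}
=\int\frac{dA(\omega)}{z-\omega}
=\frac1{z-\varepsilon_{\vec k}-\Sigma(\vec k,z)},\qquad
\Sigma(\vec k,z)=\rho U+\int\frac{dW(\omega)}{z-\omega},
\end{equation}
where $\varepsilon_{\vec k}=-2t\sum_{i=1}^d\cos k_i-\mu$. The spectral
function $A$ is a probability measure, and the sum rules prescribe its
moments $M_m=\int\omega^m dA$, $m=0,1,\dots$. The positive measure
$dW=-\pi^{-1}{\rm Im}\,\Sigma\,d\omega$ contains the lifetime effects. In
the theorems, $A$ is any weak limit of the finite-lattice measures as
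$\ell\to\infty$ along momenta tending to $\vec k$, and $G,\Sigma,W$ are
obtained from it through Eq.~(\ref{G}). Such limits exist by
Eq.~(\ref{upper}) below. No constant depends on $\vec k$ or on the limit
chosen.

The Ansatz of Ref.~\cite{RM} is the case $n=1$ of
\begin{equation}\label{ansatz}
\Sigma_n(\vec k,z)=\rho U+\sum_{i=1}^n
\frac{\alpha_i(\vec k)}{z-\Omega_i(\vec k)},\qquad
G_n(\vec k,z)=\frac1{z-\varepsilon_{\vec k}-\Sigma_n(\vec k,z)}.
\end{equation}
We recall how the classical moment problem fixes its
parameters~\cite{Akhiezer,Mori}. If $A$ has infinite support, its
orthonormal polynomials obey
$\omega p_m=b_{m+1}p_{m+1}+a_mp_m+b_mp_{m-1}$, with Lanczos coefficients
$b_m>0$. Here $a_0=\varepsilon_{\vec k}+\rho U$ and
$b_1^2=\rho(1-\rho)U^2$, and
\begin{equation}\label{min}
(b_1\cdots b_n)^2=\min\Big\{\int|p|^2dA:\ p\ \mbox{monic of degree }n\Big\}.
\end{equation}
The continued fraction
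\begin{equation}\label{cf}
\Sigma_n=\rho U+\cfrac{b_1^2}{z-a_1-\cfrac{b_2^2}{z-a_2-\cdots
-\cfrac{b_n^2}{z-a_n}}}
\end{equation}
has the form (\ref{ansatz}) with real $\Omega_i$ and $\alpha_i>0$. The
spectral measure of the corresponding $G_n$ is the $(n+1)$-point Gauss
quadrature of $A$. It reproduces $M_0,\dots,M_{2n+1}$, it falls short of
$M_{2n+2}$ by $(b_1\cdots b_{n+1})^2$, and none of its even moments exceeds
the exact one. These general facts say nothing about whether the $b_m$ of a
given model are nonzero, or how large they are. Our results answer this.

\medskip
{\bf Theorem 1.} {\it There are constants $0<\lambda<\Lambda$, depending
only on $d,t,U,\mu,\beta$, such that the following holds for every $n\ge1$.

(a) The Lanczos coefficients satisfy
\begin{equation}\label{main}
(\lambda n)^n\le b_1b_2\cdots b_n\le M_{2n}^{1/2}\le(5Jn)^n .
\end{equation}
Exactly one $n$-pole self-energy obeys the first $2n+2$ sum rules. It misses
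the next one by at least $[\lambda(n+1)]^{2n+2}$.

(b) One has $b_n\le\Lambda n$. For $0<\delta<1$, the inequality
$b_m\ge\delta\Lambda m$ fails for at most a fraction
$\ln(\Lambda/\lambda)/\ln(1/\delta)$ of the indices $m\le n$.

(c) For ${\rm Im}\,z=\eta>0$ and $\nu=\eta/(2\pi J)$,}
\begin{equation}\label{conv}
|G(\vec k,z)-G_n(\vec k,z)|\le\frac{8\,\Gamma(1+\nu)}{\eta\,(4n+4)^{\nu}}.
\end{equation}

{\bf Theorem 2.} {\it There is an absolute constant $C_0$ such that, for all
sufficiently large $E$,
\begin{equation}\label{tailA}
e^{-E/E_0}\le A(|\omega|>E)\le4e^{-E/4J},\qquad
E_0=\frac{g}{C_0(1+\beta J)\ln(J/g)}.
\end{equation}
There is also $E_1>0$, depending only on $d,t,U,\mu,\beta$, such that for
all sufficiently large $E$}
\begin{equation}\label{tailW}
e^{-E/E_1}\le W(|\omega|>E)\le e^{-E/9J}.
\end{equation}

The lower bounds are the main content. The upper bounds in
Eqs.~(\ref{main}) and (\ref{tailA}), and part (c), come from standard
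locality arguments, which we include for completeness.

\medskip
To prove the theorems we use the Majorana form of the model. Put
\[
c_{x\uparrow}=\zeta_x(\gamma_{x1}+i\gamma_{x2})/2,\qquad
c_{x\downarrow}=\zeta_x(\gamma_{x3}+i\gamma_{x4})/2,
\]
with $\zeta_x=1$ on even sites and $\zeta_x=i$ on odd sites. The $\gamma$'s
are Hermitian, anticommute and square to one. We call $j=(x,a)$ a
{\it mode}, with site $x_j=x$ and flavor $a$. Up to a constant,
\begin{equation}\label{Maj}
H=-\frac{it}2\sum_{x\ {\rm even}}\ \sum_{|y-x|=1}\ \sum_{a=1}^4
\gamma_{xa}\gamma_{ya}
-\frac U4\sum_x\gamma_{x1}\gamma_{x2}\gamma_{x3}\gamma_{x4}
+\frac i2\Big(\frac U2-\mu\Big)\sum_x
(\gamma_{x1}\gamma_{x2}+\gamma_{x3}\gamma_{x4})
\equiv\sum_Ph_P\gamma_P .
\end{equation}
Here $\gamma_R$ denotes the ordered product over a set $R$ of modes. These
monomials form a basis of the operators, and lattice translations permute
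them up to signs. An operator is even or odd if all its monomials have even
or odd degree $|R|$.

The commutator $[\gamma_R,\gamma_P]$ equals $2\gamma_R\gamma_P$ if
$|R\cap P|$ is odd, and vanishes otherwise. Thus $\cL$ changes $R$ by one of
three {\it moves}. A {\it hop} carries one mode across a bond and keeps its
flavor. A {\it rotation} changes the flavor of one mode. An
{\it interaction} replaces a lone mode on a site by the other three (a
{\it split}), or does the reverse. The amplitudes $2|h_P|$ are $|t|$,
$|\mu-U/2|$ and $|U|/2$, so that $\sum_{P\ni j}2|h_P|=J$ for every $j$.

Let $[X,Y]_\pm$ be the anticommutator if $X$ and $Y$ are both odd, and the
commutator otherwise. Define $\partial_jO=\frac12[\gamma_j,O]_\pm$. Then
$\partial_j\gamma_R=\gamma_j\gamma_R$ if $j\in R$, and zero otherwise. The
map $\partial_j$ does not increase the operator norm and obeys the graded
Leibniz rule. Expanding the bracket one factor at a time gives
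\begin{equation}\label{comm}
\|[\gamma_R,O]_\pm\|\le2\sum_{j\in R}\|\partial_jO\|.
\end{equation}
We measure locality by the submultiplicative norm
\begin{equation}
\nn{O}=\|O\|+\sum_je^{|x_j|}\|\partial_jO\|,
\end{equation}
a weighted fermionic version of Liggett's triple norm~\cite{Liggett}.
Finally, for an odd operator $O$ with translates $O_x$, let
\begin{equation}\label{F}
\hat O=\sum_xe^{-i\vec k\cdot x}O_x,\qquad
F(O)=\frac{\av{\{\hat O,\hat O^\dagger\}}}{N_s},
\qquad\mbox{so that}\qquad F\big(\psi(\cL)c_0\big)=\int|\psi|^2dA
\end{equation}
for any function $\psi$. The three lemmas that follow refer to a finite
lattice. The first collects estimates of Lieb-Robinson type~\cite{LR}.

\medskip
{\bf Lemma 1.} {\it Let $s=1/(24J)$ and $\kappa=2\cdot5^{d/2}$.

(i) One has $\nn{\cL^mc_0}\le2(9Jm)^m$, and
\begin{equation}\label{upper}
|M_m|\le(2m+1)!!\,J^m,\qquad
\int e^{|\omega|/4J}dA\le2\int\cosh(\omega/4J)\,dA\le4 .
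\end{equation}

(ii) For real $\tau$, $\nn{O(\tau)}\le e^{3J|\tau|}\nn{O}$. If $R$ lies
within distance $r$ of the origin and $0\le s'\le s$, then
$\nn{\gamma_R(\tau-is')}\le4^{|R|}e^{r+3J|\tau|}$.

(iii) For odd $O$ and $Y$,}
\begin{equation}\label{odd}
\|\partial_j\hat O\|\le\nn{O},\qquad F(O)\le\kappa^2\nn{O}^2,\qquad
|\av{Y\hat O}|,\ |\av{\hat OY}|\le\kappa\,\nn{Y}\,F(O)^{1/2}.
\end{equation}

{\it Proof.} A move raises the degree by at most two and the distance from
the origin by at most one. Hence $\cL^m\gamma_R$ consists of monomials of
degree at most $|R|+2m$ within distance $r+m$. The moduli of their
coefficients add up to at most $J^m|R|(|R|+2)\cdots(|R|+2m-2)$. Each
monomial has triple norm at most $(1+|R|+2m)e^{r+m}\le2^{|R|}e^r9^m$, so
\begin{equation}\label{Lm}
\nn{\cL^m\gamma_R}\le2^{|R|}e^r(9J)^m\,|R|(|R|+2)\cdots(|R|+2m-2).
\end{equation}
Since $(2m-1)!!\le m^m$, this gives the first claim of (i). Next,
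$M_m=\sum_ye^{i\vec k\cdot y}\av{\{\cL^mc_0,c_y^\dagger\}}$, and
$\sum_y\|\{\gamma_R,c_y^\dagger\}\|\le|R|$ for odd $|R|$. This bounds
$M_m$. The series $\sum_m(2m+1)!!\,u^m/m!=(1-2u)^{-3/2}$ has an even part
smaller than 2 at $u=1/4$, which completes (i).

For (ii), the Leibniz rule gives
$\partial_j[H,O]=[H,\partial_jO]+[\partial_jH,O]_\pm$. The first term
generates a norm-preserving evolution. By Duhamel's formula and
Eq.~(\ref{comm}), for $\tau\ge0$,
\[
\|\partial_jO(\tau)\|\le\|\partial_jO\|+\int_0^\tau d\tau'
\sum_{P\ni j}2|h_P|\sum_{j'\in P\setminus\{j\}}\|\partial_{j'}O(\tau')\| .
\]
Multiply by $e^{|x_j|}$ and sum over $j$. For $j'\in P$ we have
$\sum_{j\in P\setminus\{j'\}}e^{|x_j|}\le3e^{|x_{j'}|}$, so Gronwall's
inequality yields the factor $e^{3J\tau}$. Negative $\tau$ is treated in
the same way. In imaginary time, summing Eq.~(\ref{Lm}) against $s^m/m!$
gives $2^{|R|}e^r(1-18Js)^{-|R|/2}=4^{|R|}e^r$.

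For (iii), translation gives
$\sum_x\|\partial_jO_x\|\le\sum_{j'}\|\partial_{j'}O\|$, which is the first
inequality. The map
$O\mapsto O-\gamma_j\partial_jO=\frac12(O-\gamma_jO\gamma_j)$ deletes the
monomials containing $j$ and does not increase the norm. Given $x$, apply it
for all $j$ with $|x_j|\ge|x|/2$. The result $O'$ obeys $\|O'\|\le\|O\|$ and
$\|O-O'\|\le e^{-|x|/2}\nn{O}$. The odd operators $O'$ and
$(O'_x)^\dagger$ have disjoint supports and anticommute. Therefore
$\|\{O,O_x^\dagger\}\|\le4e^{-|x|/2}\nn{O}^2$. As
$\sum_xe^{-|x|/2}\le5^d$, we get
\begin{equation}\label{sqrtN}
\|\hat O\|^2\le\|\{\hat O,\hat O^\dagger\}\|\le\kappa^2N_s\nn{O}^2
\end{equation}
at every momentum. This gives the second inequality. Translation invariance
of the Gibbs state gives
$\av{Y\hat O}=N_s^{-1}\av{(\sum_xe^{i\vec k\cdot x}Y_x)\hat O}$. The
Cauchy-Schwarz inequality, Eq.~(\ref{sqrtN}) for $Y$, and
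$\av{\hat O^\dagger\hat O}\le N_sF(O)$ now bound $\av{Y\hat O}$. The same
argument applies to $\av{\hat OY}$. $\square$

\medskip
We now find the large term in the equation of motion. Growing an operator
along a tree with factorially many growth orders is Bouch's
idea~\cite{Bouch}, and such trees exist for every size~\cite{Tasaki}. We
need in addition that the tree be binary and never touch itself. The H-tree
familiar from circuit layout has all these properties. For a set $S$ of
modes write $\partial_S=\prod_{j\in S}\partial_j$, in a fixed order.

\medskip
{\bf Lemma 2.} {\it Let $n\ge1$ and $\ell\ge2n+2$. There is a set $S$ of
modes within distance $n$ of the origin, with $|S|$ odd and at most $2n+1$,
that has the following property. If $p$ is monic of degree $n$ and
$O=p(\cL)c_0$, then $\partial_S\hat O$ is a multiple of the identity, of
modulus at least}
\begin{equation}
q_n=(2^{-92}gn)^n .
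\end{equation}

{\it Proof.} (1) {\it The tree.} We work in a coordinate plane of
$\mathbb Z^d$. Let $\cT_0$ be a single site and let
$l_i=2^{\lceil i/2\rceil}$. The tree $\cT_i$ consists of a root, two
opposite straight arms of $l_i$ bonds, and a copy of $\cT_{i-1}$ rooted at
the end of each arm. The arms are horizontal for odd $i$ and vertical for
even $i$.

Along the new arms, a copy of $\cT_{i-1}$ extends
$l_{i-2}+l_{i-4}+\dots=l_i-2$ from its own root (the sum runs over positive
indices). The two copies therefore lie on opposite sides of the
perpendicular through the new root, at distance at least 2 from it. By the
same fact at the previous step, the only sites of a copy within distance 1
of the line of the new arms are its root and the first sites of its own
arms. It follows by induction that $\cT_i$ is {\it induced}: two of its
sites are lattice neighbors only if they are joined in the tree. Every site
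has at most two children. Step $i$ adds $2l_i-1$ sites to the two copies,
and
\begin{equation}\label{sums}
\sum_{i\ge1}l_i2^{-i}=3,\qquad\sum_{i\ge1}i\,l_i2^{-i}=10 .
\end{equation}
Thus $\cT_i$ has between $2^i$ and $7\cdot2^i$ sites.

(2) {\it The set $S$.} Choose $I$ with $2^I\le n<2^{I+1}$, root $\cT_I$ at
the origin, and start from the mode $(0,1)$. At each site let the arriving
mode split. Then let one of the three new modes hop to each child, using
distinct flavors, fixed once and for all, for distinct children. These moves
form a rooted tree of their own: a hop precedes the split at its target, and
a split precedes the hops leaving its site. There are at least
$2^{I+1}-1\ge n$ moves. Let $\mathcal M$ be the first $n$ of them in some
order compatible with this precedence, and let $S$ be the set of modes they
produce.

Suppose that $\mathcal M$ contains $u$ splits and reaches a set $X$ of $v$
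sites. Then $n=u+v-1$ and $|S|=2u+1$. Every site of $X$ retains at least one
mode. The set $X$ is an induced tree, also on the torus, because
$\ell\ge2n+2$.

(3) {\it No other moves contribute.} Consider any sequence of $m\le n$ moves
that leads from a single mode, at any site $y$, to a set $S'\supseteq S$. It
needs at least $v-1$ hops to visit $X$, and at least $u$ splits to reach
degree $2u+1$. Hence $m=n$, there are no other moves, and $S'=S$. Moreover,
the visited sites are exactly those of $X$, and every hop enters a new site.
Since $X$ is an induced tree, each of its bonds is crossed once, in the
direction away from $y$.

If $u_x$ splits occur at $x$, the final number of modes there is
$2+2u_x-\deg x$ for $x\ne y$, and $1+2u_y-\deg y$ at $y$. Here $\deg$ is the
degree in $X$. The parities of these numbers identify $y$, so $y=0$. The
numbers themselves then fix each $u_x$ to its value in $\mathcal M$, which
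is 0 or 1.

Now label the four flavors by the elements of
$\mathbb Z_2\times\mathbb Z_2$. They add up to zero, so a split conserves
the sum of the flavors. The flavor that crosses a bond is therefore the sum
of the flavors of $S$ beyond that bond. Likewise the initial flavor is the
sum over all of $S$. So the initial mode is $(0,1)$ and the moves are
exactly those of $\mathcal M$.

Each site receives only one mode. If that mode left before splitting, the
site would stay empty. The order of the moves must therefore respect the
precedence. Conversely, every order that respects it is allowed.

(4) {\it No cancellation.} An order $P_1,\dots,P_n$ contributes
$\big(\prod_i2h_{P_i}\big)\gamma_{01}\gamma_{P_1}\cdots\gamma_{P_n}$ to
$\cL^n\gamma_{01}$. Any two allowed orders are connected by exchanges of
adjacent moves of which neither precedes the other. Such moves involve
disjoint sets of modes, so their even monomials commute. All orders thus
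contribute the same amount, of modulus $|t|^{v-1}|U/2|^u\ge g^n$.

(5) {\it Counting.} The number of allowed orders is $n!/\Pi$, where $\Pi$ is
the product, over the moves, of the number of moves in the subtree starting
at that move. This is the hook formula for rooted trees (Lemma 6.2 of
Ref.~\cite{Bouch}; see also Ref.~\cite{Tasaki}). Passing from $\mathcal M$
to all the moves on $\cT_I$ can only increase $\Pi$. Assign to each site its
split and the hop that enters it. Each of the $2^I$ leaves contributes a
factor 2. There are at most $2^{I-i}\cdot2l_i$ sites added at step $i$, and
each contributes at most two factors, both at most $14\cdot2^i<2^{i+4}$. By
Eq.~(\ref{sums}),
\[
\log_2\Pi\le2^I\Big[1+4\sum_{i\ge1}(i+4)\,l_i2^{-i}\Big]=89\cdot2^I\le89n .
\]
Finally, $\partial_S$ annihilates $\gamma_{S'}$ unless $S'\supseteq S$, and
$\partial_S\gamma_S=\pm1$. By step (3), only the term
$\frac12\cL^n\gamma_{01}$ of $\hat O$ survives. The result has modulus at
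least $\frac12g^nn!\,2^{-89n}\ge q_n$. $\square$

\medskip
At $T=\infty$ the monomials are orthogonal, and Lemma 2 already gives the
lower bound in Eq.~(\ref{main}). At finite $T$ the other monomials could
cancel $\gamma_S$ in the thermal average. Lower bounds on the thermal norms
of local operators are known from the problem of learning a Hamiltonian from
its Gibbs state~\cite{AAKS,CAN}. We borrow from that work the idea of
exploiting short imaginary times. What we need is a bound for an extensive
operator at a sharp momentum, with a loss only exponential in $n$, although
$\cL^nc_0$ is spread over a volume of order $n^d$.

\medskip
{\bf Lemma 3.} {\it Let $S$ be as in Lemma 2, and let $O$ be any odd
operator with $\nn{O}\le B$. Then}
\begin{equation}\label{transfer}
|\av{\partial_S\hat O}|\le C_1\,2^{9n}B
\left[\frac{F(O)}{B^2}\right]^{\theta/2},\qquad
\theta=\frac1{1+24\beta J},\qquad C_1=2\kappa^2e^{9/4+\beta J/24}.
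\end{equation}

{\it Proof.} Writing out the brackets gives
$\partial_S\hat O=2^{-|S|}\sum_{R\subseteq S}\pm\gamma_R\hat O\gamma_{R'}$,
with $R'=S\setminus R$. It is enough to bound $f(0)$ for each $R$, where
\[
f(\tau)=\av{\gamma_R\,\hat O\,\gamma_{R'}(\tau)} .
\]
This function is entire and bounded on horizontal strips. Note that
$4^{|S|}e^{2n}\le2^{9n}$. For real $\tau$, cyclicity of the trace gives
$f(\tau+i\beta)=\av{\gamma_{R'}(\tau)\gamma_R\hat O}$. The operator in front
of $\hat O$ is odd, so Lemma 1 yields
\begin{equation}\label{top}
|f(\tau+i\beta)|\le\kappa\,2^{9n}e^{3J|\tau|}F(O)^{1/2}.
\end{equation}
Below the real axis we write
\[
f(\tau-is)=\av{[\gamma_R,\hat O]_\pm\,\gamma_{R'}(\tau-is)}
\pm\av{\hat O\,\gamma_R\gamma_{R'}(\tau-is)} .
\]
By Eqs.~(\ref{comm}) and (\ref{odd}), the bracket in the first term has norm
at most $2|R|B\le4^{|R|}B$. In the second term we use Eq.~(\ref{odd}) with
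$F(O)^{1/2}\le\kappa B$. With Lemma 1(ii) this gives
\begin{equation}\label{bottom}
|f(\tau-is)|\le2\kappa^2\,2^{9n}e^{3J|\tau|}B .
\end{equation}
Apply Hadamard's three-lines theorem to $e^{-J^2\tau^2}f(\tau)$ on the strip
$-s\le{\rm Im}\,\tau\le\beta$. At $\tau=0$ the upper edge has weight
$s/(s+\beta)=\theta$. For real $\tau$ we have $3J|\tau|-J^2\tau^2\le9/4$.
The imaginary parts in the Gaussian contribute the exponent
$J^2[\theta\beta^2+(1-\theta)s^2]=\beta J/24$. Combining these with
Eqs.~(\ref{top}) and (\ref{bottom}) gives Eq.~(\ref{transfer}). $\square$

\medskip
We shall apply Lemmas 2 and 3 to $O=\psi(\cL)c_0$, with $\psi$ continuous,
polynomially bounded and independent of $\ell$. The resulting bounds on
$\int|\psi|^2dA$ are uniform in $\ell$ and $\vec k$. By the exponential
bound (\ref{upper}) they pass to the thermodynamic limit, as does
Eq.~(\ref{upper}) itself.

\medskip
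{\it Proof of Theorem 1.} We first show that there are $K\ge9$ and
$\lambda>0$ such that
\begin{equation}\label{window}
\int_{|\omega|\le KJn}|p|^2dA\ge(\lambda n)^{2n}
\qquad\mbox{for every $n\ge1$ and every monic $p$ of degree $n$.}
\end{equation}
Moving a zero of $p$ to the nearest point of $[-KJn,KJn]$ does not increase
$|p|$ on that interval. We may therefore assume that all zeros lie in it.
Expanding $p$ and using Lemma 1(i), we find
\[
\nn{p(\cL)c_0}\le2(KJn+9Jn)^n\le B\equiv(4KJn)^n .
\]
Lemmas 2 and 3 then give
\[
\int|p|^2dA\ge B^2(\chi/K)^{2n/\theta},\qquad\chi=2^{-103}g/(C_1J).
\]
Outside the interval, $|p|\le(2|\omega|)^n$, and
$\omega^{2n}e^{-|\omega|/4J}$ decreases with $|\omega|$. By
Eq.~(\ref{upper}), that region contributes at most
$4(2KJn)^{2n}e^{-Kn/4}\le B^2e^{-Kn/4}$. Fix $K$ so large that
$e^{-K/4}\le\frac12(\chi/K)^{2/\theta}$. Then Eq.~(\ref{window}) holds with
$\lambda=2KJ(\chi/K)^{1/\theta}$.

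(a) By Eq.~(\ref{window}), $A$ has infinite support.
Equations~(\ref{min}), (\ref{window}) and (\ref{upper}) give
Eq.~(\ref{main}). Existence and the size of the defect follow from
Eq.~(\ref{cf}). Suppose that two Green functions of the form (\ref{ansatz})
share $2n+2$ moments. Their difference is $O(z^{-2n-3})$ and has a
denominator of degree $2n+2$, so it vanishes. This proves uniqueness.

(b) Let $m\ge1$ and $|\omega|\le KJm\le|y|$, with $\omega$ and $y$ real. For
a zero $\xi$ of $p_m$, the ratio $|\omega-\xi|/|y-\xi|$ is at least
$|\omega-\xi|/(3|y|)$ if $|\xi|\le2|y|$. Otherwise it is at least
$1/3\ge|\omega|/(3|y|)$. Hence
$|p_m(\omega)|\ge|p_m(y)|\,|\tilde p(\omega)|/(3|y|)^m$ for a monic
polynomial $\tilde p$ of degree $m$. Since $\int p_m^2dA=1$,
Eq.~(\ref{window}) implies $|p_m(y)|\le[3|y|/(\lambda m)]^m$. For
$K'\ge\max(K,16)$, the recurrence and Eq.~(\ref{upper}) give
\[
b_{m+1}^2\le\int\omega^2p_m^2\,dA
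\le(K'Jm)^2\Big[1+4(3K'J/\lambda)^{2m}e^{-K'm/4}\Big].
\]
For $K'$ large the bracket is at most 2 for all $m$. Together with
$b_1\le5J$, this proves $b_n\le\Lambda n$ with $\Lambda=2K'J$. The numbers
$\ln(\Lambda m/b_m)$ are thus nonnegative. By Eq.~(\ref{main}), their sum
over $m\le n$ is at most $n\ln(\Lambda/\lambda)$. At most
$n\ln(\Lambda/\lambda)/\ln(1/\delta)$ of them can exceed $\ln(1/\delta)$.

(c) Let $A_n$ be the spectral measure of $G_n$, and put
$D(\tau)=\int e^{-i\omega\tau}(dA-dA_n)$. The even moments of $A_n$ do not
exceed those of $A$, so $A_n$ also obeys the exponential bound
(\ref{upper}). Thus $D$ is analytic and $|D|\le8$ for
$|{\rm Im}\,\tau|<1/(4J)$. It has a zero of order $2n+2$ at the origin. The
function $\tanh(\pi J\tau)$ maps this strip conformally onto the unit disk.
For $\tau>0$, Schwarz's lemma gives
\[
|D(\tau)|\le8\tanh^{2n+2}(\pi J\tau)\le8\exp\big[-(4n+4)e^{-2\pi J\tau}\big].
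\]
Insert this in $G-G_n=-i\int_0^\infty e^{iz\tau}D(\tau)\,d\tau$ and take
$e^{-2\pi J\tau}$ as the integration variable. The result is
Eq.~(\ref{conv}). $\square$

\medskip
{\it Proof of Theorem 2.} The upper bound in Eq.~(\ref{tailA}) follows from
Eq.~(\ref{upper}). For the lower bound we remove the low frequencies from
$\cL^nc_0$ and show that the large coefficient survives. Put $E=2^{-96}gn$
and
\[
w(\tau)=\frac{\sin2E\tau}{\pi\tau}\,e^{-J^2\tau^2/2},\qquad
\phi(\omega)=\int w(\tau)e^{-i\omega\tau}d\tau .
\]
The function $\phi$ is the indicator of $[-2E,2E]$ convolved with a
normalized Gaussian of variance $J^2$. Hence $0\le\phi\le1$, and
$1-\phi\le e^{-E^2/2J^2}$ on $[-E,E]$. Up to a phase,
$\phi(\cL)\cL^nc_0$ equals $\int w^{(n)}(\tau)c_0(\tau)\,d\tau$. Cauchy's
estimate on a circle of radius $r=n/E=2^{96}/g$ gives
\[
|w^{(n)}(\tau)|\le\frac{2E}\pi\,(e^2E)^n
\max_{|\xi|=r}\big|e^{-J^2(\tau+\xi)^2/2}\big| .
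\]
The last factor does not depend on $n$ and is integrable against
$e^{3J|\tau|}$. Also $(e^2E)^n\le2^{-n}q_n$. By Lemma 1(ii), we conclude
that $\nn{\phi(\cL)\cL^nc_0}\le q_n/2$ for large $n$.

Take $O=[1-\phi(\cL)]\cL^nc_0$. Lemma 2 and the first inequality of
Eq.~(\ref{odd}) give $|\av{\partial_S\hat O}|\ge q_n/2$. Lemma 1(i) gives
$\nn{O}\le B\equiv3(9Jn)^n$. For large $n$ we obtain
\begin{equation}
\Big(\frac{2^{-105}g}J\Big)^{2n/\theta}
\le\frac1{B^2}\int\omega^{2n}(1-\phi)^2dA
\le e^{-E^2/J^2}+A(|\omega|>E)^{1/2}.
\end{equation}
The first inequality is Lemma 3. For the second, split the integral at
$|\omega|=E$ and use the Cauchy-Schwarz inequality with
$M_{4n}\le(9Jn)^{4n}$. The term $e^{-E^2/J^2}$ is Gaussian in $n$, so it is
eventually less than half of the left side. Therefore
$A(|\omega|>E)\ge\frac14(2^{-105}g/J)^{4n/\theta}$. Recall that
$n=2^{96}E/g$, $1/\theta=1+24\beta J$ and $J/g\ge5$. Values of $E$ between
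consecutive multiples of $2^{-96}g$ are covered by monotonicity. This proves
Eq.~(\ref{tailA}).

For the self-energy, let $W_m=\int\omega^mdW$. Expanding $1/G$ at large $z$
expresses $W_m$ as a signed sum of products $M_{m_1}M_{m_2}\cdots$, one for
each of the $2^{m+1}$ compositions of $m+2$. Since
$(2a+1)!!\,(2b+1)!!\le(2a+2b+1)!!$, we get
\begin{equation}\label{Wm}
|W_m|\le2^{m+1}(2m+5)!!\,J^{m+2}.
\end{equation}
Thus $\int\cosh(\omega/8J)\,dW$ is bounded by a constant times $J^2$, which
gives the upper bound in Eq.~(\ref{tailW}). The measure $W$ has mass $b_1^2$
and Lanczos coefficients $b_2,b_3,\dots$. Equations~(\ref{min}) and
(\ref{main}) then give
$W_{2n}\ge(b_1\cdots b_{n+1})^2\ge\lambda^2(\lambda n)^{2n}$. For large $n$,
the region $|\omega|\le\lambda n/2$ supplies at most half of this lower
bound. By the Cauchy-Schwarz inequality and Eq.~(\ref{Wm}),
\[
W(|\omega|>\lambda n/2)\ge\frac{\lambda^4(\lambda n)^{4n}}{4W_{4n}}
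\ge e^{-C_2n},
\]
with $C_2$ independent of $n$. Monotonicity in $E$ completes the proof.
$\square$

\medskip
Theorem 2 also fixes the temperature dependence of the growth rate of
Ref.~\cite{Parker}. At finite $T$ that rate refers to the symmetrized
correlation function
\[
\frac{{\rm Tr}\,[e^{-\beta H/2}c_{\vec k}(\tau)e^{-\beta H/2}
c^\dagger_{\vec k}]}{{\rm Tr}\,e^{-\beta H}}
=\int\frac{e^{-i\omega\tau}\,dA(\omega)}{2\cosh(\beta\omega/2)} .
\]
In the thermodynamic limit, let $|{\rm Im}\,\tau|<\tau_*$ be the widest
strip in which the integral converges. We define the rate as
$\alpha_*=\pi/(2\tau_*)$, which is the slope of the Lanczos coefficients of
this function when they are asymptotically linear~\cite{Parker}. By
Eqs.~(\ref{upper}) and (\ref{tailA}), $\int e^{y|\omega|}dA$ is finite for
$y=1/(4J)$ and infinite for $y>1/E_0$. Hence
\begin{equation}\label{rate}
\frac{\pi}{\beta+2/E_0}\le\alpha_*\le\frac{\pi}{\beta+1/(2J)} .
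\end{equation}
So $\alpha_*$ lies between two positive multiples of $\min(T,J)$, with
factors that depend only on $J/g$. The known bound
$\alpha_*\le\pi T$~\cite{Parker} is thus attained at low temperature up to a
constant factor.

None of our restrictions on the parameters can simply be dropped. For $U=0$
the self-energy vanishes. For $t=0$ the one-pole form of Ref.~\cite{RM} is
exact. At $T=0$, with $U>0$ and $\mu$ below the band, the lattice is empty
and again $\Sigma=0$. In one dimension, locality forces the moments to grow
more slowly, by a logarithmic factor at each order~\cite{Bouch,Parker}.

In summary, we have extended the one-pole, four-sum-rule self-energy to all
orders and determined the size of what each order leaves out, up to a factor
exponential in the order. For $d\ge2$ and $T>0$, the $n$-pole approximations
converge off the real axis, but none of them is exact at any momentum. The
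exact spectral function and the exact damping both have exponential tails.
Several questions remain open. We have proved linear growth of $b_n$ in
geometric mean, and outside a set of indices of arbitrarily small density,
but not that $b_n/n$ has a limit. Our tail bounds concern integrated
weights, with both signs of $\omega$ taken together, and the constants are
far from optimal. We have also taken the exact moments as input, so errors
from an approximate self-consistent evaluation of them are not covered.
Finally, the method does not reach the ground state at nonzero density.

\end{document}
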